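\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Gm{{\mathbb G}_m}
\def\Fbar{\overline{\mathbb F}_p}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ttd}{ttd}

\title{Uniform weak CIT in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study atypical intersections of a subvariety $V\subseteq\Gm^n$ with cosets of subtori in characteristic $p$.
We show that each of them lies in a fiber of a nontrivial character whose exponent is a sum of boundedly many terms $p^em$.
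The number of terms depends only on $n$, and the vectors $m$ have a bound that is computable from the degree of $V$ and independent of $p$.
The same holds for torsion cosets and for $p$-adic relations among power series.
The bound on the number of terms comes from an inequality for difference fields, valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Atypical intersections in tori}
Let $V\subseteq\Gm^n$ be an irreducible subvariety over an algebraically closed field and $H$ a coset of a subtorus.
An irreducible subvariety $X\subseteq V\cap H$ is called \emph{atypical} if
\[
\dim X>\dim V+\dim H-n.
\]
In characteristic zero, Zilber~\cite[Corollary~3]{Zil02} deduced from a theorem of Ax~\cite{Ax71} that there are finitely many nontrivial characters, independent of $H$, such that on each atypical $X$ one of them is constant (see also~\cite{Poi01}).
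This is known as \emph{weak CIT}.
Bombieri--Masser--Zannier~\cite{BMZ07} gave an effective version.

Weak CIT is false in characteristic $p$, as Bays and Zilber observed (see~\cite[Section~1.3]{Kow26}).
The surface $x_1+x_2=x_3+x_4=1$ contains the atypical curves
\[
t\longmapsto\big(t,\ 1-t,\ t^{p^e},\ (1-t)^{p^e}\big),
\]
and a nontrivial character is constant on at most one of them.
Sums of several powers of $p$ also occur.
Let $Y\subseteq\Gm^j$ be a curve defined over $\mathbb F_p$, and let $V\subseteq\Gm^{2j}$ be the closure of the set of points $(y,\,yy_1\cdots y_{j-1})$ with $y,y_i\in Y$.
Then $V$ meets the graph of the $(1+p^{e_1}+\cdots+p^{e_{j-1}})$-th power map atypically, for all $e_i\ge0$.

Bays proposed a conjectural substitute for weak CIT in characteristic $p$.
It is discussed as an open problem by Kowalski~\cite[Section~6.4]{Kow26}, who announces its arithmetic version for $n\le3$.
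We have not seen Bays's original note, so we pose the problem in our own terms.

\begin{question}\label{ques}
Does weak CIT hold in characteristic $p$ if the exponents of the characters may be the values of finitely many polynomials at powers of $p$?
How do these polynomials depend on $V$ and on $p$?
\end{question}

\noindent
Two kinds of earlier results are close to this question.
For the intersection of $V$ with a fixed finitely generated group, the role of Frobenius was determined by Moosa--Scanlon~\cite{MS04}, following Hrushovski~\cite{Hru96}, and made effective for linear varieties by Derksen--Masser~\cite{DM12}.
For varying $H$, Kowalski~\cite{Kow26} proved an Ax--Schanuel inequality in characteristic $p$ and combined it with ultraproducts.
This gives the uniformity needed to construct green fields, but it does not describe the characters.

Let us call a vector $m\in\Z^n$ \emph{$(N,C)$-sparse} if it is nonzero and
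\[
m=p^{e_1}m_1+\cdots+p^{e_N}m_N
\]
for some integers $e_j\ge0$ and some $m_j\in\Z^n$ with entries of absolute value at most $C$.
The degree of $V$ means the degree of its closure in $\mathbb P^n$.
Our main theorem answers Question~\ref{ques}.

\begin{thm}\label{intro:main}
For positive integers $n$ and $D$, there are integers $N=N(n)$ and $C=C(n,D)$ with the following property.
Let $k$ be an algebraically closed field of any characteristic $p>0$, let $V\subseteq\Gm^n$ be an irreducible subvariety over $k$ of degree at most $D$, and let $H$ be a coset of a subtorus.
If $X\subseteq V\cap H$ is atypical, then $x^m$ is constant on $X$ for some $(N,C)$-sparse vector $m$.

For each $n$, the function $D\mapsto C(n,D)$ can be taken to be computable.
There is also an algorithm that, given $n$ and $D$, finds a pair $(N,C)$ with the above property.
\end{thm}

\noindent
Thus the number of powers of $p$ does not depend on $V$ at all, and one list of polynomials serves every characteristic.
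The proof gives no closed formula for $N$ or $C$.

The next theorem is the corresponding statement of Zilber--Pink type, which has content also when $X$ is a point.
Problems of this type in characteristic $p$ were first studied by Masser~\cite{Mas14}, for curves.

\begin{thm}\label{intro:zp}
Let $V\subseteq\Gm^n$ be an irreducible subvariety over an algebraically closed field of characteristic $p>0$.
Then there is an integer $C$ such that, for every torsion coset $H$ and every atypical $X\subseteq V\cap H$, there is an $(N(n),C)$-sparse vector $m$ for which $x^m$ restricts to a root of unity on $X$.
\end{thm}

The multiplicative group $1+tk[[t]]$ is a $\Z_p$-module, and subtori may be replaced by formal subtori.
This gives a uniform version of Kowalski's inequality in one variable.

\begin{thm}\label{intro:formal}
Let $k$, $V$, $N$ and $C$ be as in Theorem~\ref{intro:main}.
Suppose that $x_1,\dots,x_n\in1+tk[[t]]$ generate a $\Z_p$-module of rank $r$ and that $x=(x_1,\dots,x_n)$ lies on $V$.
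If $\dim V\le n-r$, then $x^m=1$ for some $(N,C)$-sparse vector $m$.
\end{thm}

\subsection{Multiplicative relations in difference fields}
The bound $N(n)$ is not special to Frobenius.
Let a torsion-free abelian group $\Lambda$ act on an algebraically closed field $E$, and let $k\subseteq E$ be a $\Lambda$-stable algebraically closed subfield.
Then $E^\times/k^\times$ is a $\Z[\Lambda]$-module.
For $x\in(E^\times)^n$, a \emph{relation} of $x$ is an element of the kernel of the map $\Z[\Lambda]^n\to E^\times/k^\times$ given by $x$.
Its \emph{length} is the number of its nonzero integer coefficients.
We write $\td(x/k)$ for the transcendence degree of $k(x)$ over $k$.
We write $\ttd(x/k)$ for the largest number of entries of $x$ whose $\Lambda$-translates are together algebraically independent over $k$.

\begin{thm}\label{intro:difference}
Assume that the $\Lambda$-translates of each element of $E\setminus k$ are algebraically independent over $k$.
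If the relations of $x\in(E^\times)^n$ form a $\Z[\Lambda]$-module of rank
\[
s>\td(x/k)-\ttd(x/k),
\]
then $x$ has a nonzero relation of length at most $N(n)$.
\end{thm}

\noindent
Here the characteristic is arbitrary, and no degree enters.
The condition on $s$ cannot be weakened (Remark~\ref{rmk:sharp}).

All four theorems rest on Theorem~\ref{thm:defect}.
In the case of Frobenius, we filter a function field by its subfields of $p^e$-th powers.
The Ax--Schanuel inequality controls each graded piece, but multiplicative rank may be lost in passing to the graded pieces.
Theorem~\ref{thm:defect} says that any such loss is paid for by transcendence degree.
Working over the field of infinitely $p$-divisible elements goes back to~\cite{Hru96}, and treating large powers of Frobenius as abstract automorphisms goes back to~\cite{Hru04}.
Passing to $p$-adic limits of multiplicative relations is an idea of~\cite{Kow26}.

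\section{Preliminary}

\subsection{Difference geometries}
We need to take ultraproducts of fields while remembering the transcendence degrees in the factors.
For this reason we isolate the properties of algebraic dependence that will be used.
For a pregeometry (a finitary matroid), $\cl$ denotes the closure and $\rk(a/A)$ the rank of $a$ over $A$.
Tuples are finite, and $|a|$ is the length of $a$.

\begin{defn}\label{defn:geometry}
A \emph{geometry} is a vector space $U$ over a field, with a pregeometry on $U$ whose closed sets are subspaces, such that $\cl(\emptyset)=0$ and the following holds.
\begin{enumerate}
\item[(S)] Let $b$ and $z$ be tuples such that $z$ is linearly independent modulo $\cl(b)$ and $\rk(z/b)<|z|$.
Then there is $c\notin\cl(b)$ such that $c\in\cl(b',z')$ for all tuples $b'$, $z'$ with $|z'|=|z|$ and
\[
\rk(z'/b')=\rk(z/b,b',z-z')=\rk(z/b).
\]
\end{enumerate}
A \emph{difference geometry} is a geometry $U$ with a totally ordered abelian group $\Lambda$ and rank-preserving linear automorphisms $\sigma^\lambda$ of $U$, for $\lambda\in\Lambda$, such that $\sigma^\lambda\sigma^\mu$ is a scalar multiple of $\sigma^{\lambda+\mu}$.
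\end{defn}

Taking $(b',z')=(b,z)$ in (S) shows that $c\in\cl(b,z)$.
Hence a closed subset of a difference geometry that is stable under all $\sigma^\lambda$ is again a difference geometry.
The word ``independent'' refers to the pregeometry unless it is preceded by ``linearly''.

\begin{lem}\label{lem:field}
Let $k\subseteq E$ be algebraically closed fields.
Then the $\Q$-vector space $E^\times/k^\times$, with algebraic dependence over $k$, is a geometry.
\end{lem}

\begin{proof}
Only (S) needs proof.
Lift all tuples to $E^\times$.
Let $A$ be the algebraic closure of $k(b)$, let $Z\subsetneq\Gm^{|z|}$ be the locus of $z$ over $A$, and put $Z_0=z^{-1}Z$, a variety over $E$.

Suppose that $Z_0$ is defined over $A$.
Then the closed set $T=\{g\mid gZ_0=Z\}$ is defined over $A$ and contains $z$, so it contains $Z$.
Since $1\in Z_0$, we have $T=Z$.
Thus $Z$ is a coset of the stabilizer of $Z_0$, and some nontrivial character is constant on $Z$.
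Its value lies in $A$, which contradicts the linear independence of $z$ modulo $\cl(b)$.
Hence the field of definition of $Z_0$ contains an element $c\notin A$.

Let $b'$ and $z'$ be as in (S).
Let $A'\subseteq B$ be the algebraic closures of $k(b')$ and $k(b,b',z/z')$.
By the equalities of ranks, the locus of $z$ over $B$ is $Z$, and the locus $z'z^{-1}Z$ of $z'$ over $B$ is defined over $A'$.
Therefore $Z_0$ is defined over $A'(z')$, and $c\in A'(z')$.
\end{proof}

\begin{rmk}\label{rmk:ultra}
An ultraproduct of difference geometries $U_i$ is a difference geometry, for the ultraproducts of the fields of scalars and of the groups $\Lambda_i$.
The rank of a tuple is defined as the limit of the ranks of its components, and the closure of a set is the union of the closures of its finite subsets.
Each axiom, including (S), follows from the same axiom for the $U_i$.
\end{rmk}

\subsection{Transformal dimension}
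Let $U$ be a difference geometry.
For a tuple $a$ and a subset $B\subseteq\Lambda$, we write $a_B$ for the family $(\sigma^\lambda a)_{\lambda\in B}$.
The symbols $a_{>0}$ and $a_{\ge\lambda}$ have the evident meaning.
We put
\[
h(a)=\rk(a/a_{>0}).
\]
Note that $h(a)=|a|$ if and only if $a_\Lambda$ is independent.

Let $J\subseteq\Lambda$ be a finite set containing $0$, and fix a basis of the group it generates.
A \emph{$J$-cube} is the set $B$ of elements of this group with coordinates in $[-T,T]$.
Error terms below refer to $T\to\infty$.
We have $|B+J|=|B|+o(|B|)$, and all but $o(|B|)$ elements $\lambda\in B$ satisfy $\lambda+J\subseteq B$.
The next lemma is the analog for ranks of the classical formula expressing entropy as conditional entropy given the past.

\begin{lem}\label{lem:entropy}
Let $a$ and $b$ be tuples in $U$.
\begin{enumerate}
\item We have $\rk(a_B)\ge h(a)|B|$ for every finite $B$.
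If $J$ is large enough, then $\rk(a_B)=h(a)|B|+o(|B|)$ for $J$-cubes $B$.
\item If $b\subseteq\cl(a_\Lambda)$, then $h(b)\le h(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $\rk(a_B)$ is the sum over $\lambda\in B$ of the rank of $\sigma^\lambda a$ over the $\sigma^\mu a$ with $\mu\in B$ and $\mu>\lambda$.
Each term is at least $h(a)$.
Choose $J$ so that $h(a)$ is already the rank of $a$ over the $\sigma^\mu a$ with $0<\mu\in J$.
Then the term of index $\lambda$ equals $h(a)$ whenever $\lambda+J\subseteq B$, which proves (1).
For (2), enlarge $J$ so that $b\subseteq\cl(a_J)$.
Then
\[
h(b)|B|\le\rk(b_B)\le\rk(a_{B+J})=h(a)|B|+o(|B|).\qedhere
\]
\end{proof}

\subsection{The Ax--Schanuel inequality}
We use this inequality in both characteristics.

\begin{thm}[{\cite[Theorem~3]{Ax71}}]\label{thm:ax}
Let $(K,\partial)$ be a differential field of characteristic zero with field of constants $\kappa$, and let $g\ge1$.
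Let $y\in(K^\times)^g$ and $z\in K^g$ satisfy $\partial y_i=y_i\partial z_i$ for all $i$.
If $y$ is multiplicatively independent modulo $\kappa^\times$, then $\td(y,z/\kappa)\ge g+1$.
\end{thm}

For power series, the following proposition is due to Kowalski~\cite[Proposition~2.2]{Kow26}, who derives it from~\cite{Kow19}.
We need it for more general fields, so we include a proof.
As in his argument, the point is to descend linear relations to $\bigcap_qK^q$.
The letters $q$ and $Q$ denote powers of $p$ greater than $1$.

\begin{prop}\label{prop:asp}
Let $K$ be a field of characteristic $p$ such that $\kappa=\bigcap_qK^q$ is algebraically closed.
Let $y\in(K^\times)^g$, with $g\ge1$, be multiplicatively independent modulo $\kappa^\times$.
Let $L\subseteq\Z_p^g$ be a direct summand of rank $s$, and put $L_q=\Z^g\cap(L+q\Z_p^g)$.
If $y^m\in K^q$ for all $q$ and all $m\in L_q$, then $\td(y/\kappa)>s$.
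\end{prop}

\begin{proof}
Put $E=\kappa(y)$ and $d=\td(y/\kappa)\ge1$, and suppose that $s\ge d$.
Let $j$ be maximal with $E\subseteq K^{p^j}$.
Since $L_q=L_{qp^j}+q\Z^g$, the hypotheses also hold for $K^{p^j}$.
So we may assume that $E\not\subseteq K^p$.

For $m\in L/qL=L_q/q\Z^g$, the set $E^qy^m$ is well defined.
The sum $E_q$ of these sets is a field with $E^q\subseteq E_q\subseteq E\cap K^q$.
By a \emph{$q$-relation} we mean a vector $f=(f_m)_{m\in L/qL}$ with $f_m\in E^qy^m$ and $\sum f_m=0$.
For any vector $f=(f_m)$ with entries in $E$, put
\[
\delta(f)=\sum f_m\otimes m\ \in\ E\otimes L/pL.
\]

We claim that for each $q$ there is a $q$-relation with $\delta(f)\ne0$.
Otherwise, for each linear form $\chi$ on $L/pL$, multiplication by $\chi(m)$ on $E^qy^m$ defines a derivation of $E_q$ that kills $E^q$.
A basis of the forms $\chi$ gives $s$ linearly independent derivations.
The derivations of $E_q$ form a space of dimension $d\le s$, and their common kernel is $E_q^p$.
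Hence $E^q\subseteq E_q^p\subseteq K^{pq}$, which contradicts $E\not\subseteq K^p$.

Now fix $q$.
For $Q\ge q$, summation over the fibers of $L/QL\to L/qL$ sends $Q$-relations to $q$-relations and preserves $\delta$.
The $E$-span of the image decreases with $Q$, so it equals a fixed space $I$ for large $Q$.
On $I$, the sum of the coordinates vanishes and $\delta$ does not.

Consider the reduced echelon basis of $I$.
For all large $Q$, the space $I$ is spanned by vectors with entries in $E\cap K^Q$, so the basis has entries in $\kappa$.
Since $I$ is spanned by $q$-relations, a basis vector $f$ with pivot $m_0$ satisfies $f_m\in E^qy^{m-m_0}$ for all $m$.
Choose such an $f$ with $\delta(f)\ne0$.
As $\sum f_m=0$, there is $m\not\equiv m_0\pmod p$ with $f_m\ne0$.
Then $y^{m-m_0}\in E^q$.

Thus for every $q$ there is $m\in\Z^g\setminus p\Z^g$ with $y^m\in E^q$.
The group $E^\times/\kappa^\times$ is free, since it embeds in the divisor group of a normal projective model of $E$.
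So the subgroup generated by $y$ has finite index in its saturation.
We have shown that every $q$ divides this index, which is absurd.
\end{proof}

\section{Level functions and short relations}
The goal of this section is Theorem~\ref{intro:difference}.
We begin by constructing filtrations on a difference geometry $U$.

\begin{defn}
A \emph{level function} on $U$ is a map $v\colon U\to\Lambda\cup\{\infty\}$ such that
\begin{enumerate}
\item $v(u)=\infty$ if and only if $u=0$,
\item $v(\sigma^\lambda u)=v(u)+\lambda$, and
\item $U^v_{\ge\lambda}=\{u\mid v(u)\ge\lambda\}$ is closed for every $\lambda\in\Lambda$.
\end{enumerate}
\end{defn}

The set $U^v_{>\lambda}=\{u\mid v(u)>\lambda\}$ is then closed as well.
If $v$ and $w$ are level functions, then so are $\min(v,w)$ and $v+\lambda$.
If $U$ has a level function, then $h(c)=1$ for every nonzero $c\in U$.
The following lemma is a converse.

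\begin{lem}\label{lem:existence}
Let $u$ be a tuple with $U=\cl(u_\Lambda)$, and assume that $h(c)=1$ for every nonzero $c\in U$.
Then there is a level function $w$ such that $u\subseteq U^w_{\ge0}$ and $\rk(u/U^w_{>0})=h(u)$.
\end{lem}

\begin{proof}
Put $h=h(u)$, and let $\xi$ be a subtuple of $u$ of length $h$ that is independent over $u_{>0}$.
Then $h(\xi)=h$.
For every tuple $c$, Lemma~\ref{lem:entropy}(2) gives
\[
h=h(\xi,c)=\rk(\xi/\xi_{>0},c_{>0})+\rk(c/\xi_{\ge0},c_{>0}).
\]
Hence the following two conditions on $c$ are equivalent:
\begin{enumerate}
\item[(a)] $c\subseteq\cl(\xi_{\ge0},c_{>0})$;
\item[(b)] $\xi$ is independent over $(\xi_{>0},c_{>0})$.
\end{enumerate}
Let $P$ be the set of elements satisfying them.
Every tuple in $P$ satisfies (a), and (b) passes from a tuple to each element of its closure.
So $P$ is closed.
It contains $u$ by (b), and $\sigma^\lambda P\subseteq P$ for $\lambda\ge0$ by (a).
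By (b) again, $\xi$ is independent over $P^+=\bigcup_{\lambda>0}\sigma^\lambda P$.

Let $c\ne0$.
We show that there is a largest $\lambda$ with $c\in\sigma^\lambda P$.
The families $\xi_\Lambda$ and $c_\Lambda$ are each independent, but together they are dependent, because $h(\xi,c)=h$.
Take a minimal dependent subfamily.
After a translation, the least index with which $c$ occurs in it is $0$.
Let $\lambda$ be the least index with which an entry of $\xi$ occurs.
Then $c\in\cl(\xi_{\ge\lambda},c_{>0})$, that is, $c\in\sigma^\lambda P$.
Suppose that $c\in\sigma^\mu P$ for some $\mu>\lambda$.
Then every member of the subfamily, other than the entries of $\sigma^\lambda\xi$, lies in $\sigma^\lambda P^+$.
This contradicts the independence of $\xi$ over $P^+$.

Put $w(c)=\lambda$ and $w(0)=\infty$.
Then $w$ is a level function with $U^w_{\ge0}=P$.
The rank of $u$ over $U^w_{>0}$ is at least $|\xi|=h$, and it is at most $h$ because $u_{>0}\subseteq U^w_{>0}$.
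\end{proof}

In the next lemma and theorem, $x$ is a tuple of length $n\ge1$ such that $x_\Lambda$ is linearly independent and $U=\cl(x_\Lambda)$.
We let $M$ be the linear span of $x_\Lambda$ and put $h=h(x)$.
For a level function $v$, we put
\[
g(v)=\dim\,(M\cap U^v_{\ge0})/(M\cap U^v_{>0}),\qquad
t(v)=\rk(U^v_{\ge0}/U^v_{>0}).
\]
Applying $\sigma^\lambda$, we see that both numbers can be computed at any level $\lambda$ in place of $0$.

\begin{lem}\label{lem:count}
We have $g(v)\le n$ and $t(v)\le h$.
If $t(v)=h$, then $g(v)=n$.
\end{lem}

\begin{proof}
Let $y$ be a tuple in $M\cap U^v_{\ge0}$ that is linearly independent modulo $U^v_{>0}$.
Then $y_\Lambda$ is linearly independent, as one sees from the least index in a linear relation.
If $y$ lies in the span of $x_J$, then $|y||B|\le n|B+J|$ for all $J$-cubes $B$, so $|y|\le n$.
If a tuple $\xi$ in $U^v_{\ge0}$ is independent over $U^v_{>0}$, then $|\xi|=h(\xi)\le h$.

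Suppose that there is such a $\xi$ of length $h$.
For a finite set $B$, let $B'$ be the set of levels of the nonzero elements of the span of $x_B$.
This span has dimension $n|B|$ and its graded pieces have dimension at most $g(v)$, so $n|B|\le g(v)|B'|$.
For each $\lambda\in B'\setminus B$, choose one element of the span of level $\lambda$.
These elements and $\xi_B$ form an independent family, as is seen by listing them in decreasing order of level.
Hence
\[
\rk(x_B,\xi_B)\ge h|B|+|B'|-|B|.
\]
Since $h(x,\xi)=h$, Lemma~\ref{lem:entropy}(1) gives $|B'|\le|B|+o(|B|)$ for suitable cubes $B$.
Therefore $n\le g(v)$.
\end{proof}

\begin{thm}\label{thm:defect}
Every level function $v$ on $U$ satisfies
\[
n-g(v)\le h-t(v).
\]
\end{thm}

\begin{proof}
Suppose not, and take a counterexample $v$ with $t(v)$ maximal.
By Lemma~\ref{lem:count}, $t(v)<h$.
Let $\xi$ be a tuple of $t(v)$ elements of $U^v_{\ge0}$ that is independent over $U^v_{>0}$.
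Let $y$ be a tuple of $g(v)$ elements of $M\cap U^v_{\ge0}$ that is linearly independent modulo $U^v_{>0}$.

\smallskip\noindent\emph{Step 1: choice of a second level function.}
Call a level function $w$ \emph{admissible} if $w\le v$ and $w$ vanishes on the entries of $\xi$ and $y$.
For admissible $w$, put
\[
S(w)=\frac{M\cap U^w_{\ge0}\cap U^v_{>0}}{M\cap U^w_{>0}},\qquad
\rho(w)=\rk\big(M\cap U^w_{\ge0}\cap U^v_{>0}\,\big/\,U^w_{>0}\big).
\]
The natural map
\[
(M\cap U^w_{\ge0})/(M\cap U^w_{>0})\longrightarrow(M\cap U^v_{\ge0})/(M\cap U^v_{>0})
\]
has kernel $S(w)$, and it is surjective because $y\subseteq U^w_{\ge0}$.
Also, $\xi$ lies in $U^w_{\ge0}$ and is independent over $U^v_{>0}$.
Hence
\begin{equation}\label{eq:compare}
g(w)=g(v)+\dim S(w),\qquad t(w)\ge t(v)+\rho(w).
\end{equation}

Let $\mathcal W$ be the set of admissible $w$ with $t(w)>t(v)$.
This set is not empty.
Indeed, choose $\mu$ such that $u=(\xi,y,\sigma^\mu x)$ lies in $U^v_{\ge0}$, and let $w'$ be the level function given by Lemma~\ref{lem:existence} for $u$.
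Then $w=\min(w',v)$ is admissible, and $t(w)\ge\rk(u/U^{w'}_{>0})=h$.

By the choice of $v$, the theorem holds for each $w\in\mathcal W$, so $t(w)-t(v)<g(w)-g(v)$.
By \eqref{eq:compare}, this gives $\rho(w)<\dim S(w)$.
Choose $w\in\mathcal W$ with $\dim S(w)$ minimal and, subject to this, with $\rho(w)$ maximal.

\smallskip\noindent\emph{Step 2: choice of a shift.}
Put $P=U^w_{\ge0}$ and $A=U^w_{>0}$.
Let $z$ be a tuple in $M\cap P\cap U^v_{>0}$ representing a basis of $S(w)$.
It is linearly independent modulo $A$, and $\rk(z/A)=\rho(w)<|z|$.
Take a tuple $b$ in $A$ with $\rk(z/b)=\rk(z/A)$, and let $c$ be the element given by (S).
Since $c\in\cl(b,z)\setminus\cl(b)$, we have $\rk(z/b,c)<\rk(z/A)$.
It follows that
\[
c\notin A,\qquad c\in P\cap U^v_{>0}.
\]
Put $\lambda=v(c)$, a positive element of $\Lambda$, and consider the admissible level function
\[
w_1=\min(w+\lambda,\ v).
\]
We have $U^{w_1}_{\ge\lambda}=P\cap U^v_{\ge\lambda}$ and $U^{w_1}_{>\lambda}=A_1$, where $A_1=A\cap U^v_{>\lambda}$.
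Thus $\sigma^\lambda$ identifies $S(w_1)$ with
\[
(M\cap P\cap U^v_{>\lambda})/(M\cap A_1),
\]
and the natural map from this space to $S(w)$ is injective.

\smallskip\noindent\emph{Step 3: the case $\dim S(w_1)<\dim S(w)$.}
By minimality, $w_1\notin\mathcal W$, so $t(w_1)=t(v)$.
The tuple $\sigma^\lambda\xi$ lies in $U^{w_1}_{\ge\lambda}$, has length $t(w_1)$, and is independent over $A_1$.
Hence
\[
c\in U^{w_1}_{\ge\lambda}\subseteq\cl(A_1,\sigma^\lambda\xi).
\]
Since $\lambda>0$, the last set is contained in $A$.
This contradicts $c\notin A$.

\smallskip\noindent\emph{Step 4: the case $\dim S(w_1)=\dim S(w)$.}
Now $S(w_1)\ne0$, so $\rho(w_1)\ge1$, and $w_1\in\mathcal W$ by \eqref{eq:compare}.
By maximality, $\rho(w_1)\le\rho(w)$.
There is a tuple $z'$ in $M\cap P\cap U^v_{>\lambda}$ congruent to $z$ modulo $A$, and
\[
\rk(z'/A_1)=\rho(w_1)\le\rho(w)=\rk(z'/A).
\]
Equality holds because $A_1\subseteq A$.
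Take a tuple $b'$ in $A_1$ with $\rk(z'/b')=\rho(w)$.
The tuples $b$, $b'$ and $z-z'$ lie in $A$, so $\rk(z/b,b',z-z')=\rho(w)$.
By (S), we get $c\in\cl(b',z')\subseteq U^v_{>\lambda}$.
This contradicts $v(c)=\lambda$.
\end{proof}

We now remove the assumption that $x_\Lambda$ is linearly independent.
The following proposition defines the integer $N(n)$ of the introduction.

\begin{prop}\label{prop:short}
For each $n\ge1$ there is an integer $N(n)\ge1$ with the following property.
Let $U$ be a difference geometry with a level function $v$, let $x$ be a tuple of length $n$ in $U^v_{\ge0}$, and let $M$ be the linear span of $x_\Lambda$.
Then at least one of the following holds:
\begin{enumerate}
\item some subfamily of $x_\Lambda$ with at most $N(n)$ members is linearly dependent;
\item there is a tuple $y$ in $M\cap U^v_{\ge0}$, linearly independent modulo $U^v_{>0}$, such that $x$ lies in the span of $y$ and $U^v_{>0}$, and
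\[
\rk(x)\ge n-|y|+\rk(y/U^v_{>0}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Otherwise there are examples $(U_i,v_i,x^{(i)})$, for $i\ge1$, in which (2) fails and any $i$ members of $x^{(i)}_{\Lambda_i}$ are linearly independent.
Let $(U,v,x)$ be a nonprincipal ultraproduct of them, as in Remark~\ref{rmk:ultra}.
Then $v$ is a level function and $x_\Lambda$ is linearly independent.
Let $M$ be the span of $x_\Lambda$, and let $y$ represent a basis of $(M\cap U^v_{\ge0})/(M\cap U^v_{>0})$.
Theorem~\ref{thm:defect}, applied to $U'=\cl(x_\Lambda)$, gives
\[
\rk(x)\ge h(x)\ge n-|y|+\rk(y/U'\cap U^v_{>0})\ge n-|y|+\rk(y/U^v_{>0}).
\]
So $y$ satisfies (2) in $U$.
The rank $\rk(y/U^v_{>0})$ is attained over a finite subset of $U^v_{>0}$, and the entries of $y$ are finite linear combinations of members of $x_\Lambda$.
Hence the components of $y$ satisfy (2) in $U_i$ for almost all $i$, a contradiction.
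\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:difference}]
Choose a total order on the group $\Lambda$, and let $U$ be the closure of $x_\Lambda$ in $E^\times/k^\times$.
By Lemmas~\ref{lem:field} and~\ref{lem:existence}, $U$ has a level function $v$ with $x\subseteq U^v_{\ge0}$ and $\rk(x/U^v_{>0})=h(x)$.
By Lemma~\ref{lem:entropy}(2), $h(x)\ge\ttd(x/k)$.

Suppose that $y$ is as in Proposition~\ref{prop:short}(2).
The family $y_\Lambda$ is linearly independent, and $M$ is a $\Q[\Lambda]$-module of rank $n-s$, so $|y|\le n-s$.
Moreover, $\rk(y/U^v_{>0})\ge\rk(x/U^v_{>0})$.
Hence $\td(x/k)\ge s+\ttd(x/k)$, contrary to the hypothesis.
So Proposition~\ref{prop:short}(1) holds, and clearing denominators gives the required relation.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Let $E$ be the algebraic closure of $k(t_i\mid i\in\Z)$, and let $\Lambda=\Z$ act through an automorphism $\sigma$ with $\sigma t_i=t_{i+1}$.
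For $j\ge1$, let $x_1=t_0$, and let $x_2$ be the image of $t_0\in E^\times$ under $(1+\sigma)^j\in\Z[\Lambda]$.
Then $s=1=\td(x/k)-\ttd(x/k)$.
Every nonzero relation has length greater than $j$, because every nonzero multiple of $(1+\sigma)^j$ has more than $j$ terms.
\end{rmk}

\section{The case of Frobenius}
This section contains the proofs of Theorems~\ref{intro:main}, \ref{intro:zp} and~\ref{intro:formal}.
We first list some first-order properties shared by the function fields of curves in all positive characteristics.

\begin{defn}\label{defn:frob}
Let $r\ge1$.
A \emph{Frobenius structure of rank $r$} consists of
\begin{itemize}
\item an algebraically closed field $\Omega$ and a subgroup $\Gamma\subseteq\Omega^\times$,
\item a totally ordered abelian group $\Delta$ with least positive element $1$, acting on $\Omega$ by field automorphisms $F^e$, $e\in\Delta$,
\item a map $\nu\colon\Omega\to\Delta\cup\{\infty\}$ and a map $\partial\colon K\to K$, where $K=\{u\mid\nu(u)\ge0\}$.
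\end{itemize}
With $k=\{u\mid\nu(u)=\infty\}$, we require the following.
\begin{enumerate}
\item We have $\nu(F^eu)=\nu(u)+e$, and $K$ is a separably closed subfield of $\Omega$.
\item The group $\Gamma$ contains $k^\times$ and is stable under every $F^e$.
\item The map $\partial$ is a derivation with kernel $F^1K$.
Any $r+1$ of the elements $\partial u/u$, for $u\in\Gamma\cap K$, are linearly dependent over $F^1K$.
\item For each prime $p$: if $\Omega$ has characteristic $p$, then $F^1u=u^p$ for all $u$, and $(\Gamma\cap K)/(\Gamma\cap K^p)$ has at most $p^r$ elements.
\end{enumerate}
\end{defn}

Characteristic zero is allowed; it accounts for the limit $p\to\infty$.
The field $k=\bigcap_eF^eK$ is perfect and separably closed, hence algebraically closed.

\begin{lem}\label{lem:residual}
In a Frobenius structure of rank $r$, put $\kappa=F^1K$ in characteristic zero and $\kappa=\bigcap_{a\ge1}K^{p^a}$ in characteristic $p$.
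If a nonempty tuple $y$ in $\Gamma\cap K$ is multiplicatively independent modulo $\kappa^\times$, then $\td(y/\kappa)>|y|-r$.
\end{lem}

\begin{proof}
Suppose that the characteristic is zero.
Choose a basis of the $\kappa$-span of the $\partial y_i/y_i$, and adjoin to $K$ a primitive of each of its at most $r$ members.
Suitable $\kappa$-linear combinations $z_i$ of these primitives satisfy $\partial z_i=\partial y_i/y_i$.
Let $\kappa'$ be the new field of constants.
Since $\kappa'\cap K=\kappa$, Theorem~\ref{thm:ax} gives
\[
|y|+1\le\td(y,z/\kappa')\le\td(y/\kappa)+r.
\]

Suppose that the characteristic is $p$.
Then $\kappa$ is algebraically closed.
The group $G=\Gamma\cap K$ has no $p$-torsion, and $G^p=\Gamma\cap K^p$ because $\Gamma$ is stable under $F^{-1}$.
So the $p$-adic completion $\widehat G$ is a free $\Z_p$-module of rank at most $r$.
The kernel $L$ of the map $\Z_p^{|y|}\to\widehat G$ given by $y$ is a direct summand of rank at least $|y|-r$.
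Proposition~\ref{prop:asp} applies to $L$.
\end{proof}

For $x\in(\Omega^\times)^n$ and positive integers $N$ and $C$, let $\varphi_{N,C}(x)$ be the following first-order statement:
\begin{quote}
there are $1\le l\le N$, nonzero vectors $m_1,\dots,m_l\in\Z^n$ with entries of absolute value at most $C$, and $e_1<\dots<e_l$ in $\Delta$, such that $\prod_jF^{e_j}(x^{m_j})\in k$ and such that, if $C!=0$ in $\Omega$, then $e_j-e_1\ge C$ for all $j\ge2$.
\end{quote}

\begin{prop}\label{prop:model}
In a Frobenius structure of rank $r$, let $x\in\Gamma^n$ satisfy $\td(x/k)\le n-r$.
Then $\varphi_{N(n),C}(x)$ holds for some $C$.
\end{prop}

\begin{proof}
We may assume that no $x_i$ lies in $k$.
After applying some $F^e$, we may also assume that $\min_i\nu(x_i)=0$.

Put $\Lambda=\Delta$ in characteristic zero.
In characteristic $p$, let $\Lambda$ be the quotient of $\Delta$ by its convex subgroup $\Z$.
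For $\lambda\in\Lambda$, choose a representative $e\in\Delta$, and let $\sigma^\lambda$ be the automorphism of $U=\Omega^\times/k^\times$ induced by $F^e$.
In characteristic $p$, the map $F^1$ acts on $U$ as the scalar $p$.
So in both cases $U$ is a difference geometry.

Let $v(u)$ be the image of $\nu(u)$ in $\Lambda\cup\{\infty\}$.
The set $\{u\in\Omega\mid v(u)\ge0\}$ is the perfect closure of $K$, which is algebraically closed.
Hence $v$ is a level function on $U$, and $U^v_{>0}=\kappa^\times/k^\times$ with $\kappa$ as in Lemma~\ref{lem:residual}.

Suppose that $y$ is as in Proposition~\ref{prop:short}(2).
It is nonempty, because some $x_i$ has level $0$.
Suitable positive multiples of its entries are represented by elements of $\Gamma\cap K$.
Lemma~\ref{lem:residual} then gives
\[
\td(x/k)\ge n-|y|+\td(y/\kappa)>n-r,
\]
a contradiction.
So Proposition~\ref{prop:short}(1) holds.
We clear denominators and collect the terms with the same $\lambda$.
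In characteristic $p$, the resulting $e_j$ are distinct modulo $\Z$, so $e_j-e_1$ exceeds every integer for $j\ge2$.
Thus $\varphi_{N(n),C}(x)$ holds for large $C$.
\end{proof}

\begin{thm}\label{thm:uniform}
For all $n$ and $D$ there is an integer $C(n,D)\ge1$ with the following property.
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $K_0$ be either $k((t))$ or the function field of a curve over $k$.
Let $x\in(K_0^\times)^n$ and $r\ge1$ satisfy one of the following:
\begin{enumerate}
\item the $x_i$ generate a subgroup of $K_0^\times/k^\times$ of rank at most $r$;
\item the $x_i$ lie in $1+tk[[t]]$ and generate a $\Z_p$-module of rank at most $r$.
\end{enumerate}
Suppose that $x$ lies on an irreducible subvariety $V\subseteq\Gm^n$ over $k$ of degree at most $D$ and dimension at most $n-r$.
Then $x^m\in k^\times$ for some $(N(n),C(n,D))$-sparse vector $m$.
The bounds are computable in the sense of Theorem~\ref{intro:main}.
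\end{thm}

\begin{proof}
It suffices to treat each $r\le n$ separately.
Let $T$ be the first-order theory of Frobenius structures of rank $r$ with constants $x_1,\dots,x_n\in\Gamma$ and one more axiom: any $n-r+1$ of the $x_i$ satisfy a nonzero polynomial over $k$ of degree at most $D$.
By Proposition~\ref{prop:model}, every model of $T$ satisfies $\varphi_{N(n),C}(x)$ for some $C$.
By the compactness and completeness theorems, there is $C$ such that
\begin{equation}\label{eq:proof}
T\vdash\varphi_{N,1}(x)\vee\dots\vee\varphi_{N,C}(x)
\end{equation}
with $N=N(n)$.
The axioms of $T$ can be listed by an algorithm from $n$, $r$ and $D$.
So a search through all proofs finds such a $C$ when $N(n)$ is given.
Without this datum, it finds some pair $(N,C)$ satisfying \eqref{eq:proof}.

It remains to show that any pair satisfying \eqref{eq:proof} has the required property.
Let $K\subseteq\Omega$ be the separable and algebraic closures of $K_0$.
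Let $\Delta=\Z$ act by powers of Frobenius, and put $\nu(u)=\sup\{e\mid u\in K^{p^e}\}$.
If $K'$ is a finite separable extension of $K_0$, then $K'\cap K^{p^e}=K'^{p^e}$ for $e\ge0$.
Hence $\nu(u)=\infty$ exactly for $u\in k$.
Let $\partial=d/dt$, where $t$ is a separating element in the case of a curve.

In case (1), let $\Gamma$ be generated by $k^\times$ and all $F^ex_i$.
In case (2), let $\Gamma$ be generated by $k^\times$ and all $F^eu$, where $u$ runs through the $\Z_p$-module generated by the $x_i$.
Then $(\Gamma\cap K)/k^\times$ is isomorphic to a subgroup of $\Q^r$, respectively a $\Z_p$-submodule of $\Q_p^r$.
So its quotient by $p$ has at most $p^r$ elements.
This gives conditions (3) and (4) of Definition~\ref{defn:frob}.
The projection of $V$ to any $n-r+1$ coordinates is not dominant and has degree at most $D$, so it lies in a hypersurface of degree at most $D$.
Thus we have a model of $T$.

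Hence $\varphi_{N,C'}(x)$ holds for some $C'\le C$.
With its notation, put $m=\sum_jp^{e_j-e_1}m_j$, so that $x^m\in k^\times$.
For $j\ge2$ we have $p^{e_j-e_1}>C'$, whether $p>C'$ or $p\le C'$.
So either $m=m_1$, or $m\equiv m_1\not\equiv0$ modulo $p^{e_2-e_1}$.
Therefore $m\ne0$, and $m$ is $(N,C)$-sparse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
We take the bounds of Theorem~\ref{thm:uniform} and argue by induction on $\dim X$.
If $X$ is a point, then any coordinate is constant on it.
Otherwise, let $x$ be the generic point of $X$.
If $X$ is a curve, then $\dim V\le n-\dim H$, and Theorem~\ref{thm:uniform}(1) applies with $r=\dim H$.

Suppose that $\dim X\ge2$.
Let $u=(u_1,\dots,u_n)$ be indeterminates over $k(x)$, put $u_0=\sum u_ix_i$, and let $k'$ be the algebraic closure of $k(u,u_0)$.
Let $f\in k(x)\setminus k$, and let $k_1$ be the algebraic closure of $k(f)$ in $k(x)$.
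The field $k_1(u)$ is algebraically closed in $k(x,u)$, and it does not contain $u_0$, since $k_1\ne k(x)$.
So $f$ and $u_0$ are algebraically independent over $k(u)$.

It follows that the locus $X'$ of $x$ over $k'$ has dimension $\dim X-1$, and that every character constant on $X'$ is constant on $X$.
The hyperplane $\sum u_iX_i=u_0$ contains $X'$ and no point of $V(k)$.
Let $V'$ be a component of its intersection with $V_{k'}$ that contains $X'$.
Then $\dim V'=\dim V-1$, and $\deg V'\le D$ by B\'ezout's theorem.
Hence $X'\subseteq V'\cap H_{k'}$ is atypical, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:zp}]
Let $V$ be defined over $\Fbar(c)$ for a tuple $c$, and put $\tau=\td(c/\Fbar)$.
Let $W$ be the locus over $\Fbar$ of $(\eta,c)$, where $\eta$ is the generic point of $V$.
Then $\dim W=\dim V+\tau$.
For $j\ge0$, let $W_j\subseteq W$ be the closed set of points at which the fiber of $W\to\Gm^n$ has local dimension at least $j$.
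The closure of the image of each component of $W_j$ has dimension at most $\dim W-j$.
There are finitely many such closures; let $D$ bound their degrees.

Let $X\subseteq V\cap H$ be atypical, with generic point $x$.
Let $X_0$ be the locus of $x$ over $\Fbar$, and put $j=\td(c/\Fbar(x))$.
Then $(x,c)\in W_j$.
So $X_0$ lies in an irreducible variety $V_0$ over $\Fbar$ of degree at most $D$, with
\[
\dim V_0\le\dim V+\tau-j.
\]
On the other hand,
\[
\dim X_0=\td(x,c/\Fbar)-j\ge\dim X+\tau-j.
\]
The torsion coset $H$ is defined over $\Fbar$, so $X_0\subseteq V_0\cap H$, and $X_0$ is atypical.
By Theorem~\ref{intro:main}, $x^m\in\Fbar^\times$ for some $(N(n),C(n,D))$-sparse vector $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:formal}]
If $r=0$, then $x_1=1$.
Otherwise, Theorem~\ref{thm:uniform}(2) gives an $(N,C)$-sparse vector $m$ with $x^m\in k^\times$.
The constant term of $x^m$ is $1$, so $x^m=1$.
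\end{proof}

\end{document}
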